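# The complete low-temperature expansion of spherical mixed $p$-spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagannath and Tobasco identified the zero-temperature limit of the Crisanti–Sommers problem, to leading order and without a rate. For every mixture and every external field, we prove that the free energy and the Parisi measure have convergent low-temperature expansions to all orders. We compute the first terms and obtain optimal convergence rates. We also show that every model has only finitely many phase transitions. The expansions are in fractional powers of the temperature, and every exponent $1+1/k$ occurs. Finally, we determine exactly which sets are supports of spherical Parisi measures.

## 1. Introduction

### 1.1 Setting

A *model* is a series $\xi(t)=\sum_{p\ge2}\gamma_p^2t^p\not\equiv0$ with radius of convergence greater than $1$, together with a field $h\ge0$. For a probability measure $\mu$ on $[0,1]$ put $\hat\mu(t)=\int_t^1\mu[0,s]\,ds$. The limiting free energy of the spherical spin glass at inverse temperature $\beta$ is [CS, T1, Ch]

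$$F(\beta)=\min_\mu\ \frac12\left\{\int_0^1\Big(\beta^2\xi''\hat\mu+\frac1{\hat\mu}-\frac1{1-t}\Big)dt+\beta^2h^2\hat\mu(0)\right\}.$$

The unique minimizer $\mu_\beta$ is the *Parisi measure*. We write

$$q_\beta=\max\operatorname{supp}\mu_\beta,\qquad \phi_\beta=\beta\hat\mu_\beta,\qquad g=(\xi'')^{-1/2}.$$

For $0<r\le1$, consider the functional

$$J_r(f)=\frac12\left\{\int_0^r\Big(\xi''f+\frac1f\Big)dt+h^2f(0)\right\}$$

on continuous, nonnegative, nonincreasing, concave functions on $[0,r]$. Let $E(r)$ be its minimum and $\psi_r$ its unique minimizer, and put $c(r)=\psi_r(r)$. The case $r=1$ is the zero-temperature problem of [JT1], and $E(1)$ is the ground state energy. We write $\psi=\psi_1$, $c_0=c(1)$ and $m=-\psi'$.

### 1.2 Previous results

The main theorem of Jagannath and Tobasco [JT1, Theorem 1.3] identifies the $\Gamma$-limit of the Crisanti–Sommers functional. It gives

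$$F(\beta)=\beta E(1)+o(\beta),\qquad \beta\mu_\beta[0,t]\,dt\to m(t)\,dt+c_0\delta_1\quad\text{weakly}.\tag{1.1}$$

Chen and Sen [CSe] obtained this independently. Remark 1.8 of [JT1] notes that the rate at which $q_\beta\to1$ is out of reach of that method, beyond the bound $1-q_\beta=O(1/\beta)$.

Subag [Su] later related the positive-temperature problem to ground states on smaller spheres, and Sellke [Se] computed the radial derivative of the ground state energy. These are the identities (4.2) and (3.4) below, which we rederive. Finer information than (1.1) is available for special classes, such as the explicitly solvable models [CS, T1] and models close to pure ones [BSZ]. I know of no expansion or sharp rate valid for general models.

By [JT1, JT2], the support of $\mu_\beta$ is a finite union of points and closed intervals. The measure has density $-g''/\beta$ on the intervals, and atoms occur only at endpoints of components. The *type* of $\mu_\beta$ is the ordered list recording which components are points, which are intervals, and which endpoints carry atoms.

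Only a few types are known to occur. The spherical examples of [AZe, AZh, Z] reach three steps of replica symmetry breaking (RSB) and two intervals, at zero temperature. Talagrand [T2] constructed models with many separated overlap regions, without determining the support. Aronow and Lopatto [AL] recently obtained exact $k$-RSB for every $k$ in Ising models.

### 1.3 New results

Put
$$a_0=\tfrac12\log c_0-\tfrac12-\tfrac14c_0^2\,\xi''(1).$$

**Theorem 1 (optimal rates).** *Let $K\geq 1$ satisfy $\xi''(1/4)\ge1/K$ and $h+\xi''(1)+\xi'''(1)\le K$. There is $C=C(K)$ such that the following hold for $\beta\ge C$.*

*(a) $q_\beta$ is the unique solution in $[1/2,1]$ of $\beta(1-q)=c(q)$, and $\phi_\beta=\psi_{q_\beta}$ on $[0,q_\beta]$.*

*(b)* $\displaystyle |\beta(1-q_\beta)-c_0|+\mu_\beta[0,q_\beta)+\sup_{0\le t\le1}\big|\phi_\beta(t)-\min\{\psi(t),\beta(1-t)\}\big|\le C/\beta.$

*(c)* $\displaystyle \big|F(\beta)-\beta E(1)+\tfrac12\log\beta-a_0\big|\le C/\beta.$

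*(d) $\displaystyle\int_0^{q_\beta}\big|\beta\mu_\beta[0,t]-m(t)\big|\,dt\le CN/\beta$, where $N=N(\xi)$ is the integer in Lemma 5.*

**Theorem 2 (expansion to all orders).** *Fix any model.*

*(a) There is an integer $k\ge1$ such that, for all large $\beta$,*

$$F(\beta)=\beta E(1)-\frac12\log\beta+a_0+\frac{a_1}\beta+\sum_{j>k}b_j\,\beta^{-j/k},\tag{1.2}$$

*and the series converges. The left derivative $c'(1^-)$ exists, and*

$$a_1=\tfrac1{12}c_0^3\,\xi'''(1)-\tfrac14\big(1-c_0^2\xi''(1)\big)c'(1^-).$$

*(b) For large $\beta$ the type of $\mu_\beta$ is constant. The endpoints of the components of its support and the masses of its atoms are convergent power series in $\beta^{-1/k}$. In particular,*
$$q_\beta=1-c_0\beta^{-1}+c_0c'(1^-)\beta^{-2}+o(\beta^{-2}).$$

*(c) There is a finite set $\Sigma\subset(0,\infty)$ outside of which the type is locally constant and $F$, the endpoints and the masses are real analytic. On each side of each $\beta_*\in\Sigma$, they are convergent power series in a root of $|\beta-\beta_*|$. If $\xi$ has at most $n$ nonzero terms, then $|\Sigma|$ can be bounded in terms of $n$ alone.*

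For example, differentiating (1.2) shows that the specific heat $\beta^2F''(\beta)$ tends to $1/2$ in every model.

**Theorem 3 (fractional powers are necessary).** *For each integer $k\ge2$ there are a polynomial model with $h=0$ and a constant $b>0$ such that*

$$F(\beta)=\beta E(1)-\tfrac12\log\beta+a_0+a_1\beta^{-1}-(b+o(1))\,\beta^{-1-1/k}.$$

*This model is 1RSB at zero temperature, that is, $\psi$ is affine and nonconstant. Nevertheless $\mu_\beta((0,q_\beta))>0$ for all large $\beta$.*

Thus the remainder after the first four terms of (1.2) is always $O(\beta^{-1-\delta})$ for some $\delta>0$, but no single $\delta$ works for all models.

**Theorem 4 (all supports occur).** *Let $S\subset[0,1]$ be a nonempty finite union of points and closed intervals. There is a polynomial model, with $h=0$ if $0\in S$, with the following property.*

*(a) If $1\notin S$, then $\operatorname{supp}\mu_\beta=S$ for some $\beta$.*

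*(b) If $1\in S$, then for all large $\beta$ the set $\operatorname{supp}\mu_\beta$ has the same ordered pattern of points and intervals as $S$. It converges to $S$ in the Hausdorff metric as $\beta\to\infty$.*

Part (a) is the converse of the structure theorem of [JT2], so it characterizes the supports of spherical Parisi measures. Part (b) shows that every pattern of points and intervals occurs as the final phase in Theorem 2(b).

The main analytic tool is a maximum principle (Proposition 7). It shows that the zero-temperature minimizer is a Lipschitz function of $\xi''$ in the supremum norm, with no nondegeneracy assumption. Convergence of the expansions then comes from subanalytic geometry. Theorems 3 and 4 are proved by perturbing the model $\xi''=(2-t)^{-2}$, for which $g$ is affine.

## 2. Optimality conditions

We say that a function $f$ on $[0,r]$ has *curvature measure* $\tau$ if $\tau$ is a finite signed measure on $[0,r)$ and
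$$f(t)=f(r)+\int_t^r\tau[0,s]\,ds.$$
Thus $\tau=-f''$ once $f$ is extended as a constant to the left of $0$. If $Y\in C^2[0,r]$ and $Y(r)=Y'(r)=0$, integration by parts gives

$$\int Y\,d\tau=-\int_0^rY''f\,dt-Y'(0)f(0).\tag{2.1}$$

**Definition.** Let $w\in C[0,r]$. A *solution for $(w,h)$ on $[0,r]$* is a pair $(\phi,G)$, with $\phi>0$ and $G\in C^2[0,r]$, such that

$$G''=\phi^{-2}-w,\qquad G\ge0,\qquad G'(0)=-h^2,\qquad G(r)=G'(r)=0,$$

and $\phi$ has a nonnegative curvature measure concentrated on $\{G=0\}$.

In a solution, $\phi$ is concave and nonincreasing. It is affine on any interval where $G>0$, and constant there if the interval contains $0$. At every zero of $G$ we have $G'=0$ and $G''\ge0$. This includes a zero at $0$, because $G\geq0$ and $G'(0)\le0$.

We use two known facts about the variational problems.

**(F1)** [JT1, Theorems 1.10 and 1.11]. There is $G$ such that $(\psi,G)$ is a solution for $(\xi'',h)$ on $[0,1]$. In the notation of [JT1], $G=\eta-\xi$.

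**(F2)** [T1, Proposition 2.1], [JT2, Theorem 1.1 and Section 2]. We have $q_\beta<1$. A probability measure $\mu$ with $\max\operatorname{supp}\mu<1$ equals $\mu_\beta$ if and only if there is $G\in C^2[0,1)$ with
$$G''=(\beta\hat\mu)^{-2}-\xi'',\qquad G\ge0,\qquad G'(0)=-h^2,\qquad G=0\text{ on }\operatorname{supp}\mu.$$

We call this function $G_\beta$. If $q_\beta>0$, then $(\phi_\beta,G_\beta)$ restricts to a solution for $(\xi'',h)$ on $[0,q_\beta]$.

The rescaling

$$\tilde\phi(t)=r^{-1/2}\phi(rt),\qquad \tilde G(t)=r^{-1}G(rt),\qquad \tilde w(t)=r\,w(rt)\tag{2.2}$$

is a bijection from solutions on $[0,r]$ to solutions on $[0,1]$, and it preserves $h$. It also turns $J_r$ into $r^{1/2}$ times the functional $J_1$ of the model $\xi(r\,\cdot)/r$. By (F1), each $\psi_r$ is therefore part of a solution for $(\xi'',h)$ on $[0,r]$.

The next lemma is the rule of signs of [JT1, JT2]. We include the short proof. Note that $g''$ has the sign of the analytic function $3(\xi''')^2-2\xi''\xi''''$. Let $\zeta$ be the number of zeros of this function in $(0,1)$, with $\zeta=0$ if it vanishes identically.

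**Lemma 5.** *Let $(\phi,G)$ be a solution for $(\xi'',h)$ on $[0,r]$, and let $I\subset[0,r]$ be an interval on which $\xi''>0$.*

- *If $g''>0$ on $I$, then $G$ has at most two zeros in $I$.*
- *If $g''\le0$ on $I$, then $\{G=0\}\cap I$ is connected.*

*Consequently, $[0,r]$ splits into at most $N=6\zeta+9$ intervals, on each of which $\phi$ is affine or equal to $g$.*

*Proof.* The function $G''$ has the sign of $g-\phi$.

Suppose $g''>0$ and $t_1<t_2<t_3$ are zeros of $G$ in $I$. By Rolle's theorem, the strictly convex function $g-\phi$ vanishes in $(t_1,t_2)$ and in $(t_2,t_3)$. It is then negative at $t_2$, contradicting $G''(t_2)\ge0$.

Suppose $g''\le0$ and $(a,b)$ is a component of $\{G>0\}$ between two zeros in $I$. Then $g-\phi$ is concave on $[a,b]$ and nonnegative at both ends. So $G$ is convex there, which gives $G\le0$, a contradiction.

Hence $\{G=0\}$ has at most $2(\zeta+1)+(\zeta+2)=3\zeta+4$ components. On those of positive length, $G''=0$ and so $\phi=g$. On the complementary intervals $\phi$ is affine. ∎

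We also need two integrals. If $\ell$ is positive and affine on $[a,b]$, with $\ell(a)=u$ and $\ell(b)=v$, then

$$\int_a^b\frac{dt}{\ell^2}=\frac{b-a}{uv},\qquad \int_a^b\frac{b-t}{\ell^2}\,dt=\frac{(b-a)^2}{uv}A\Big(\frac uv\Big),\qquad A(y)=\int_0^1\frac{1-z}{1-z+zy}\,dz.\tag{2.3}$$

To see this, substitute $z=v(t-a)/((b-a)\ell(t))$. The function $A(y)=(y\log y-y+1)/(y-1)^2$ is analytic on $(0,\infty)$, and its integral form shows that $A'<0$.

## 3. Stability at zero temperature

**Lemma 6.** *Let $(\phi,G)$ be a solution for $(w,h)$ on $[0,1]$. Suppose that $w\in C^1$, $0\le w\le K$, $|w'|\le K$, $h\le K$ and $\int_0^1(1-t)w\,dt\ge1/(16K)$. Then $1/C\le\phi\le C$ and $|\phi'|\le C$, where $C=C(K)$.*

*Proof.* Integrating $G''$ gives $\int\phi^{-2}=h^2+\int w\le C$. By (2.1) with $Y=G$ and $f=\phi$, and by Cauchy–Schwarz,

$$\int w\phi+h^2\phi(0)=\int\phi^{-1}\le C.$$

Concavity gives $\phi(t)\ge(1-t)\phi(0)$, so $\phi\le\phi(0)\le C$. It remains to bound $1/\phi(1)$ and $|\phi'(1^-)|$. There are three cases.

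If $G>0$ on $[0,1)$, then $\phi$ is constant, and the bound on $\int\phi^{-2}$ suffices.

If $G$ has a largest zero $a$ in $[0,1)$, then $\phi$ is affine on $[a,1]$, and $G=G'=0$ at both ends. By (2.3), $1/(\phi(a)\phi(1))$ is the average of $w$ over $[a,1]$. Hence $1/\phi(1)\le K\phi(0)$. By Rolle's theorem, $G'''=-2\phi'\phi^{-3}-w'$ vanishes somewhere in $(a,1)$. Hence $|\phi'(1^-)|\le K\phi(0)^3/2$.

Otherwise the zeros of $G$ accumulate at $1$, and so do those of $G''$. Then $G''$ and its left derivative both vanish at $1$. That is, $\phi(1)^{-2}=w(1)$ and $-2\phi'(1^-)\phi(1)^{-3}=w'(1)$. Both bounds follow. ∎

The next result is a nonlinear relative of Ciesielski's theorem [Ci] that $L^2$ projection onto linear splines is bounded in the supremum norm, uniformly in the knots.

**Proposition 7.** *For $i=0,1$, let $(\phi_i,G_i)$ be a solution for $(w_i,h)$ on $[0,1]$ with $1/B\le\phi_i\le B$. Then*
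$$\|\phi_1-\phi_0\|_\infty\le C(B)\,\|w_1-w_0\|_\infty.$$

*Proof.* Put $\delta=\|w_1-w_0\|_\infty$ and $\log\lambda=\|\log(\phi_1/\phi_0)\|_\infty$, so that $\lambda\le B^2$. It suffices to prove $\lambda-1\le C(B)\delta$. By symmetry we may assume $\lambda=\max\phi_1/\phi_0$. We may also assume

$$\delta<(1-\lambda^{-2})B^{-2},\tag{3.1}$$

since otherwise we are done. The difference $\Delta=G_1-G_0$ satisfies

$$\Delta''\le\phi_1^{-2}-\phi_0^{-2}+\delta,\qquad \Delta'(0)=\Delta'(1)=\Delta(1)=0.$$

By (3.1), $\Delta''<0$ at every point where $\phi_1\ge\lambda\phi_0$.

*Step 1.* Let $s$ be the largest zero of the nonpositive function $f=\phi_1-\lambda\phi_0$. We claim that $G_1(s)=0$. Suppose not, so that $s<1$. If $s>0$, then $\phi_1$ is affine near $s$, and $f$ is convex there. If $s=0$, then $\phi_1$ is constant near $0$, and $f$ is nondecreasing there. In both cases $f$ vanishes just to the right of $s$, a contradiction. Hence $\Delta(s)\le0$ and $\Delta''(s)<0$.

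*Step 2.* Choose a direction $e\in\{\pm1\}$, pointing from $s$ into $[0,1]$, with $e\Delta'(s)\le0$. This is possible because $\Delta'$ vanishes at $0$ and $1$. Then $\Delta<0$ immediately on that side of $s$.

We claim that $\Delta$ has a further zero on that side. If $e=1$, this follows from $\Delta(1)=0$. Suppose $e=-1$ and $\Delta<0$ on $[0,s)$. Then $G_0>0$ on $[0,s)$, so $\phi_0$ is constant on $[0,s]$. Since $\phi_1$ is nonincreasing, $\phi_1\ge\lambda\phi_0$ on $[0,s]$, and so $\Delta''<0$ there. This gives $\Delta'(s)<\Delta'(0)=0$, contradicting the choice of $e$.

*Step 3.* Let $t\ne s$ be the nearest zero of $\Delta$ on that side. Between $s$ and $t$ we have $G_0>G_1\ge0$, so $\phi_0$ is affine there. Put $u=\phi_0(s)$ and $v=\phi_0(t)$. By concavity, $\phi_1$ lies above the affine function with values $\lambda u$ at $s$ and $v/\lambda$ at $t$. Taylor's formula and (2.3) give

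$$0\le\frac{\Delta(t)-\Delta(s)-(t-s)\Delta'(s)}{(t-s)^2}=\int_0^1(1-\theta)\Delta''\big(s+\theta(t-s)\big)\,d\theta\le\frac{A(\lambda^2u/v)-A(u/v)}{uv}+\frac\delta2.$$

Both arguments of $A$ lie in $[B^{-2},B^6]$, where $A'$ is bounded above by a negative constant. Therefore $\lambda^2-1\le C(B)\delta$. ∎

In particular, solutions are unique. So any solution for $(\xi'',h)$ on $[0,r]$ has $\phi=\psi_r$.

**Corollary 8.** *Let $K$ be as in Theorem 1. For $1/2\le r\le s\le1$, with $C=C(K)$,*

$$1/C\le\psi_r\le C,\qquad|\psi_r'|\le C,\tag{3.2}$$
$$\sup_{[0,r]}|\psi_s-\psi_r|+|c(s)-c(r)|\le C(s-r),\tag{3.3}$$
$$E'(r)=\tfrac12\big(\xi''(r)c(r)+1/c(r)\big).\tag{3.4}$$

*In particular, $E'$ is $C$-Lipschitz on $[1/2,1]$.*

*Proof.* The rescaled weights $w_r(t)=r\xi''(rt)$ satisfy the hypotheses of Lemma 6, since $w_r\ge1/(2K)$ on $[1/2,1]$. Also $\|w_s-w_r\|_\infty\le K(s-r)$. Lemma 6 gives (3.2). Proposition 7 gives (3.3), once we use (3.2) to undo the rescaling (2.2).

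For (3.4), let $s-r$ be small. Test $J_r$ with the restriction of $\psi_s$. Test $J_s$ with the extension of $\psi_r$ along its tangent line at $r$. By (3.2) and (3.3), the two resulting inequalities give
$$E(s)-E(r)=\tfrac12(s-r)\big(\xi''(r)c(r)+1/c(r)\big)+O((s-r)^2).\qquad∎$$

## 4. Proof of Theorem 1

Write $q=q_\beta$ and $x=x_\beta=\beta(1-q_\beta)$. For $t=(1+q)/2$, (F2) gives

$$0\le G_\beta(t)=\int_q^t(t-s)\Big(\frac1{\beta^2(1-s)^2}-\xi''(s)\Big)ds\le\frac{\log2-\frac12}{\beta^2}-\frac{(1-q)^2}{32K}.$$

Here we used $\xi''(s)\ge1/K$ for $s\ge q+(1-q)/4$. Therefore

$$x_\beta^2\le7K\qquad\text{for all }\beta>0.\tag{4.1}$$

For $\beta\ge C$ we get $q\ge1/2$. Uniqueness of solutions gives $\phi_\beta=\psi_q$ on $[0,q]$, and in particular $x=c(q)$. By (3.3), the function $r\mapsto\beta(1-r)-c(r)$ is strictly decreasing on $[1/2,1]$ when $\beta$ is large. This proves (a).

By (3.3) and (4.1), both $|x-c_0|$ and $\sup_{[0,q]}|\phi_\beta-\psi|$ are at most $C/\beta$. On $[0,q]$ we also have $\phi_\beta\le\beta(1-t)$. On $[q,1]$ we have $\phi_\beta=\beta(1-t)\le x\le\psi+C/\beta$. Finally, $\beta\mu_\beta[0,q)=|\psi_q'(q^-)|\le C$. This proves (b).

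Splitting the integral defining $F$ at $q$ gives the TAP identity

$$F(\beta)=\beta E(q)+\frac12\log(1-q)+\frac{\beta^2}2\int_q^1(1-t)\xi''(t)\,dt.\tag{4.2}$$

Define
$$R(r)=E(r)-E(1)+(1-r)E'(1),\qquad \Phi(y)=-yE'(1)+\tfrac12\log y+\tfrac14y^2\xi''(1).$$
Then (4.2) reads

$$F(\beta)-\beta E(1)+\tfrac12\log\beta=\Phi(x)+\beta R(q)+\frac{\beta^2}2\int_q^1(1-t)\big(\xi''(t)-\xi''(1)\big)dt.$$

By (3.4), $\Phi(c_0)=a_0$ and $\Phi'(c_0)=0$, so $\Phi(x)=a_0+O(\beta^{-2})$. Corollary 8 gives $|R(q)|\le C(1-q)^2$. The last term is at most $Kx^3/(6\beta)$ in absolute value. This proves (c).

For a fixed model, one more Taylor term gives an estimate that we use later:

$$F(\beta)=\beta E(1)-\tfrac12\log\beta+a_0+\beta R(q_\beta)-\frac{c_0^3\xi'''(1)}{6\beta}+O(\beta^{-2}).\tag{4.3}$$

For (d), Lemma 5 splits $[0,q]$ into at most $2N$ intervals. On each of them, either one of $\phi_\beta,\psi$ is affine, or both equal $g$. So $\phi_\beta-\psi$ is convex or concave on each interval, and its variation there is at most $4\sup_{[0,q]}|\phi_\beta-\psi|\le C/\beta$. Summing over the intervals proves (d). ∎

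**The rates are optimal.** For $\xi=t^p$ with $p\ge3$ and $h=0$, the function $\psi$ is affine and nonconstant [CSe]. Scaling gives $\psi_r(t)=r^{1-p/2}\psi(t/r)$. By (a), each term in (b) and (d) is then of order exactly $1/\beta$.

For $\xi''=(2-t)^{-2}$ and $h=0$, the pair $(2-t,0)$ is a solution on every $[0,r]$. So $E(r)=\log\frac2{2-r}$ and $1-q_\beta=1/(\beta-1)$. By (4.2), the error in (c) is $1/(6\beta)+O(\beta^{-2})$.

## 5. Proof of Theorem 2

Let $\mathbb R_{\rm an}$ be the ordered real field expanded by the restrictions to compact boxes of functions analytic near those boxes. A set or function is *definable* if it is described by a first-order formula in this structure. We use the following standard facts [D, DM2].

- A definable subset of $\mathbb R$ is a finite union of points and intervals.
- A definable function of one variable is analytic outside a finite set.
- If $f$ is definable on $(0,\varepsilon)$, then $s^jf(s^k)$ extends analytically to $s=0$ for some integers $j\geq0$ and $k\ge1$. That is, $f$ has a convergent Puiseux expansion.

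**Lemma 9.** *The function $(\beta,t)\mapsto\phi_\beta(t)$ is definable on $(0,\infty)\times[0,1]$.*

*Proof.* The optimality conditions involve a logarithm, through the function $A$, and the logarithm is not definable on all of $(0,\infty)$. We must therefore keep its argument in a compact set. We claim that there is $M\ge2$ with

$$\phi_\beta(0)\le Mx_\beta,\qquad\xi''(1)x_\beta^2\le M\qquad\text{for all }\beta>0.\tag{5.1}$$

The second bound follows from (4.1). For large $\beta$, the first follows from Theorem 1(a) and (3.2). For bounded $\beta$, use $G_\beta'(q_\beta)=0$ and $\phi_\beta\le\beta(1-t)$ to get

$$h^2+\xi'(1)\ge\int_0^{q_\beta}\phi_\beta^{-2}\ge\frac{q_\beta}{\beta^2(1-q_\beta)}.$$

Hence $\phi_\beta(0)/x_\beta\le1/(1-q_\beta)\le1+\beta^2(h^2+\xi'(1))$. This proves (5.1).

A *code at $\beta$* consists of the following data:

- an integer $0\le d\le N$ and points $0=t_0<\dots<t_d=q<1$;
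- positive values $v_0,\dots,v_d$ with $v_d=\beta(1-q)$;
- a label, "affine" or "$g$", for each interval $[t_{i-1},t_i]$. At both endpoints of an interval labelled $g$ we require $v_j^2\xi''(t_j)=1$.

A code determines a continuous function $\phi$ with $\phi(t_i)=v_i$. It is affine or equal to $g$ on each interval according to the label, and it equals $\beta(1-t)$ on $[q,1]$.

Call the code *admissible* if $\phi$ is concave and nonincreasing, $v_0\le Mv_d$, and $\xi''(1)v_d^2\le M$. This is a definable condition. For an admissible code, $\phi=\beta\hat\mu$ for a probability measure $\mu$ on $[0,q]$. Extend $\phi$ as a constant to the left of $0$. Then $\operatorname{supp}\mu$ is the set of points of $[0,q]$ near which $\phi$ is not affine, so it is definable from the code.

Put $q^+=1-(1-q)/M$ and

$$H(t)=-h^2t-\xi(t)+\int_0^t(t-s)\phi(s)^{-2}\,ds.$$

On $[0,q^+]$ we have $v_d/M\le\phi\le Mv_d$. The contributions of the affine pieces to $H$ and $H'$ are given by (2.3), with $A$ evaluated only on $[1,M^2]$. The contributions of the $g$-pieces are expressed through $\xi$ and $\xi'$. So for $t\le q^+$, both $H(t)$ and $H'(t)$ are definable jointly in $\beta$, $t$ and the code.

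Call an admissible code *optimal* if

$$H'(q)=0,\qquad H\ge H(q)\text{ on }[0,q^+],\qquad H=H(q)\text{ on }\operatorname{supp}\mu.$$

This is again a definable condition. For an optimal code and $q^+\le t<1$,

$$H'(t)\ge(t-q)\Big(\frac1{\beta^2(1-q)(1-t)}-\xi''(1)\Big)\ge(t-q)\Big(\frac M{v_d^2}-\xi''(1)\Big)\ge0.$$

So $G=H-H(q)$ satisfies the conditions in (F2), and $\mu=\mu_\beta$. Conversely, $\phi_\beta$ has an optimal code, by (F2), Lemma 5 and (5.1).

Thus $y=\phi_\beta(t)$ if and only if some optimal code at $\beta$ has $\phi(t)=y$. This is a first-order formula. ∎

It follows that the type of $\mu_\beta$, the endpoints of its support and the masses of its atoms are definable functions of $\beta$. The type takes only finitely many values.

Next consider
$$e(\beta)=\int_0^1\xi''\phi_\beta\,dt+h^2\phi_\beta(0).$$
As a function of $\beta^2$, $F$ is a minimum of affine functions. It is therefore concave in $\beta^2$, with supergradient $e(\beta)/(2\beta)$. Hence $F$ is locally Lipschitz and $F'=e$ almost everywhere.

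The function $e$ is definable. On affine pieces, $\xi''\phi$ has the primitive $\xi'\phi-\xi\phi'$. On $g$-pieces it has the primitive $\Xi(t)=\int_0^t\sqrt{\xi''}$. Write $\xi''(t)=t^j\omega(t)$ with $\omega>0$ on $[0,1]$. Then
$$\Xi(s^2)=\int_0^s2z^{j+1}\sqrt{\omega(z^2)}\,dz$$
extends analytically to a neighbourhood of $[0,1]$, so $\Xi$ is definable.

**Proof of (b).** The endpoints and masses are bounded definable functions of $1/\beta$. They are therefore convergent power series in $\beta^{-1/k}$ for a common $k$, and the type is eventually constant.

Since $x_\beta=c_0+O(1/\beta)$, the series for $x_\beta$ begins $c_0+x_1/\beta+o(1/\beta)$ for some $x_1$. For large $\beta$, $q_\beta$ is continuous and tends to $1$, so its values fill a left neighbourhood of $1$. From $c(q_\beta)=x_\beta$ we conclude that $c'(1^-)$ exists and equals $-x_1/c_0$. This gives the expansion of $q_\beta=1-x_\beta/\beta$.

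**Proof of (a).** By (3.4), $E''(1^-)$ exists, and
$$E''(1^-)=\tfrac12c_0\xi'''(1)+\tfrac12\big(\xi''(1)-c_0^{-2}\big)c'(1^-).$$
Hence $\beta R(q_\beta)=c_0^2E''(1^-)/(2\beta)+o(1/\beta)$. Now (4.3) gives the first four terms of (1.2), with the stated $a_1$ and with remainder $o(1/\beta)$.

On the other hand, integrate the Puiseux series of $e$ at infinity term by term, enlarging $k$ if needed. This shows that $F$ is a multiple of $\log\beta$ plus a convergent Puiseux series in $1/\beta$. Comparing the two expansions gives (1.2).

**Proof of (c).** The first two assertions follow from the three facts above. For $F$, we apply them to the locally bounded function $e$ and integrate.

Now suppose that $\xi$ has at most $n$ terms. Then $3(\xi''')^2-2\xi''\xi''''$ has at most $n^2$ terms. By Descartes' rule of signs, we may take $N=6n^2+9$.

We work in $\mathbb R_{\rm an,exp}$, which is o-minimal and admits analytic cell decomposition [DM1]. In this structure $A$ is definable on all of $(0,\infty)$, and $t^p$ is definable jointly in $t$ and $p$. Let $\theta\in\mathbb R^{2n+1}$ list the coefficients, the exponents (now allowed to be real) and $h$. In the definition of an optimal code, drop the conditions involving $M$ and replace $[0,q^+]$ by $[0,1)$. Optimality is then definable jointly in $\theta$, $\beta$ and the code.

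By definable choice, select an optimal code for each $(\theta,\beta)$ that has one. Decompose the set of such $(\theta,\beta)$ into finitely many analytic cells, with $\beta$ as the last coordinate. Choose the cells so that, on each one, the labels and the type are constant, while the $t_i$, the $v_i$, the endpoints and the masses are analytic. The number of cells depends only on $n$.

If $\theta$ comes from a model, these cells cover $\{\theta\}\times(0,\infty)$. Each cell meets this line in a point, an open interval, or not at all. On each such interval $e$ is also analytic, by the primitives above and because $\xi''>0$ on $g$-pieces. So the number of cells bounds $|\Sigma|$. ∎

## 6. Proof of Theorem 3

In this section $h=0$ and $\ell(t)=2-t$. The constants $C,\kappa,\kappa_i>0$ may depend on the model.

**The model.** Let $\eta(t)=\sum_{p\ge2}t^p/(p2^p)$, so that $\eta''=\ell^{-2}$. For $n\ge k+4$, let $\eta_n$ be the sum of the terms with $p>n$. Let $\alpha_n$ be the tangent line to $\eta_n(t)/t^{k+2}$ at $t=1$. Put

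$$G=\varepsilon t^{k+2}(1-t)^2+\eta_n-t^{k+2}\alpha_n,\qquad\xi=\eta-G.$$

Fix $\varepsilon>0$ small, and then $n$ large. Since $\eta_n/t^{k+2}\to0$ in $C^2[0,1]$, the function $\xi$ is a polynomial with positive coefficients in degrees $2,\dots,n$. For the same reason,

$$G=t^{k+2}(1-t)^2\rho(t),\qquad\text{with $\rho$ analytic and positive on }[0,1].$$

The curvature measure of $\ell$ is $\delta_0$. So $(\ell,G)$ is a solution, and $\psi=\ell$.

**The best affine competitor.** For $r$ near $1$, let $\ell_r$ be the affine function near $\ell$ that satisfies

$$\int_0^r(\ell_r^{-2}-\xi'')f\,dt=0\qquad\text{for all affine }f.\tag{6.1}$$

The function $\ell$ satisfies (6.1) at $r=1$, and the Hessian of $J_1$ on affine functions is positive definite. By the implicit function theorem, $\ell_r$ exists and is analytic in $r$ on a two-sided neighbourhood of $1$. The same holds for $\tilde E(r)=J_r(\ell_r)$. By convexity, $\ell_r$ minimizes $J_r$ among positive affine functions.

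We shall prove that, for small $d=1-r>0$,

$$\kappa\,d^{2+1/k}\le\tilde E(r)-E(r)\le C\,d^{2+1/k}.\tag{6.2}$$

Let $W_r(t)=\int_0^t(t-s)(\ell_r^{-2}-\xi'')(s)\,ds$, so that $W_1=G$. By (6.1), $W_r(r)=W_r'(r)=0$. Hence
$$W_r(t)=t^2(r-t)^2U(r,t),$$
where $U$ is analytic near $\{1\}\times[0,1]$ and $U(1,t)=t^k\rho(t)$.

We claim that $\partial_rU(1,0)>0$. Let $\dot\ell=\partial_r\ell_r|_{r=1}$. Differentiating (6.1) gives

$$2\int_0^1\ell^{-3}\dot\ell f\,dt=G''(1)f(1)\qquad\text{for all affine }f.$$

Since $G''(1)>0$, we have $\dot\ell\not\equiv0$. Taking $f=\dot\ell$ gives $\dot\ell(1)>0$. Taking $f=1-t$ shows that $\dot\ell$ changes sign in $(0,1)$. Hence $\dot\ell(0)<0$. Differentiating the identity $2r^2U(r,0)=\ell_r(0)^{-2}-\xi''(0)$ at $r=1$ now proves the claim.

Let $f>0$ have curvature measure $\tau$. The curvature measure of $\ell_r$ is a multiple of $\delta_0$, and $W_r(0)=W_r'(0)=0$. Applying (2.1) to $f-\ell_r$ therefore gives

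$$2J_r(f)-2\tilde E(r)=\int W_r\,d\tau+\int_0^r\frac{(f-\ell_r)^2}{\ell_r^2f}\,dt.\tag{6.3}$$

**Lower bound in (6.2).** Let $a=\kappa_1d^{1/k}$, with $\kappa_1$ small. By the claim, $U(r,a)\le-\kappa_2d$. Take
$$f=\ell_r-\theta(a-t)_+.$$
For small $\theta>0$, this function is positive, concave and nonincreasing. By (6.3),

$$2E(r)-2\tilde E(r)\le\theta W_r(a)+C\theta^2a^3\le-\kappa_3\theta a^2d+C\theta^2a^3.$$

Choose $\theta=\kappa_3d/(2Ca)$, which tends to $0$ with $d$ because $k\ge2$. The right side becomes $-\kappa_3^2d^2a/(4C)$, as required.

**Upper bound in (6.2).** We have $U(r,t)\ge\kappa t^k-Cd$. So $W_r\ge0$ on $[a',r]$, where $a'=C'd^{1/k}$ and $C'$ is large. Let $0\le\chi\le1$ be a smooth cutoff that equals $1$ on $[0,a']$ and $0$ beyond $2a'$, with $|\chi^{(j)}|\le C(a')^{-j}$ for $j=1,2$. Put $Y=\chi W_r$, so that $Y\le W_r$.

On $[0,2a']$ we have $W_r''=G''+O(d)=O(d)$. Since $W_r(0)=W_r'(0)=0$, it follows that $|Y''|\le Cd$. Take $f=\psi_r$, for which $\tau\ge0$. By (2.1),

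$$\int W_r\,d\tau\ge\int Y\,d\tau=-\int_0^rY''(f-\ell_r)\,dt.$$

Then (6.3) and (3.2) give

$$2E(r)-2\tilde E(r)\ge\int_0^{2a'}\big(-Cd\,|f-\ell_r|+\kappa|f-\ell_r|^2\big)dt\ge-Cd^2a'.$$

This proves (6.2).

**Conclusion.** By (6.2), $E$ and $\tilde E$ have the same value and the same derivative at $1$. Since $1-q_\beta=c_0/\beta+O(\beta^{-2})$,

$$\beta R(q_\beta)=\frac{c_0^2\tilde E''(1)}{2\beta}-\beta(\tilde E-E)(q_\beta)+O(\beta^{-2}).$$

Insert this in (4.3), and recall that $1+1/k<2$. By (6.2), the remainder after the first four terms of (1.2) lies between two negative multiples of $\beta^{-1-1/k}$. By Theorem 2 this remainder is a Puiseux series, so its leading term is $-b\beta^{-1-1/k}$ with $b>0$.

Finally, $E(q_\beta)<\tilde E(q_\beta)$ shows that $\phi_\beta$ is not affine on $[0,q_\beta]$. Hence $\mu_\beta((0,q_\beta))>0$. ∎

## 7. Proof of Theorem 4

Again let $\ell=2-t$. Put $s=\min S$ and $q=\max S$. A *gap* is a component of $[s,q]\setminus S$, and a *band* is a component of $S$ of positive length. We shall construct $g=\ell+\varepsilon u+O(\varepsilon^2)$, and take $\phi=g$ on the bands and $\phi=\ell+\varepsilon v$ on the gaps.

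**Set-up.** Define

$$v(t)=-\int_S(t-z)_+\,dz-\sum_{e\in\partial S}(t-e)_+,\qquad y=-2\ell^{-3}v,$$

where $\partial S$ is the boundary in $\mathbb R$. Then $v$ is affine on gaps, $v''=-1$ inside bands, and the slope of $v$ drops by $1$ at each point of $\partial S$. Also $(\ell+\varepsilon v)^{-2}=\ell^{-2}+\varepsilon y+O(\varepsilon^2)$.

For $f\in C[0,1]$, let $\Lambda f\in\mathbb R^D$ list the following numbers:

- $\int_a^bf\,dt$ and $\int_a^btf\,dt$, for each gap $(a,b)$;
- $f(e)$, for each endpoint $e$ of a band.

These functionals are linearly independent, and polynomials are dense. So $\Lambda$ has a linear right inverse $\Lambda^{-1}$ with values in a finite-dimensional space $V$ of polynomials.

For $e\in\partial S$, let $j(e)=2$ if $e$ is isolated in $S$, and $j(e)=3$ otherwise. For a gap $(a,b)$, let $X$ be the space of $H\in C^3[a,b]$ whose derivatives of order less than $j(e)$ vanish at $e=a$ and at $e=b$. Call $H\in X$ *strictly positive* if
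$$H(t)\ge\kappa(t-a)^{j(a)}(b-t)^{j(b)}\quad\text{on }[a,b],\text{ for some }\kappa>0.$$
By Taylor's theorem, this is an open condition in $X$.

If $f$ is $C^1$ on $[a,b]$ and $\Lambda f=0$, then
$$H_f(t)=\int_a^t(t-z)f(z)\,dz$$
belongs to $X$. It depends continuously on $f$ in the norm of $C^1[a,b]$.

**Step 1: the linearized problem.** We find a polynomial $P$ such that, with $u=-\ell^3P/2$:

1. $\Lambda P=\Lambda y$.
2. On each band, $u''<0$ and $|u'-v'|<1/2$, with $v'$ taken from inside the band. At each isolated point of $S$, $u>v$.
3. On each gap, $H_{y-P}$ is strictly positive.

We first construct a smooth function with these properties. Near each band, let $u$ be the quadratic polynomial that equals $v$ on the band. Near each isolated point $e$, let $u=v(e)+1$. Near an endpoint $e$ of a gap, and inside that gap, $u-v$ is then positive and comparable to $|t-e|^{j(e)-2}$.

Near each such $e$, solve
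$$H''=2\ell^{-3}(u-v),\qquad H(e)=H'(e)=0.$$
The solution is positive and comparable to $|t-e|^{j(e)}$ inside the gap. After shrinking the neighbourhoods, extend $H$ to a smooth positive function on the whole gap, and define $u=v+\ell^3H''/2$ there. This agrees with the earlier definition near the endpoints, so $u$ is smooth on $[s,q]$. Extend $u$ smoothly to $[0,1]$.

The function $P_0=-2\ell^{-3}u$ satisfies $y-P_0=H''$ on the gaps and $P_0=y$ on the bands. So it has properties 1–3.

Now take a polynomial $Q$ close to $P_0$ in $C^2[0,1]$, and put $P=Q+\Lambda^{-1}\Lambda(P_0-Q)$. Property 1 holds exactly, and properties 2 and 3 hold by openness.

**Step 2: the model.** We have $\ell^{-2}=\sum_{i\ge0}(i+1)2^{-i-2}t^i$. Let $d_0\geq1$ bound the degrees of $P$ and of the elements of $V$. For $\varepsilon>0$, choose a Taylor polynomial $T_\varepsilon$ of $\ell^{-2}$, of degree at least $d_0$, with $\|T_\varepsilon-\ell^{-2}\|_{C^2[0,1]}\le\varepsilon^2$. Put

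$$w=T_\varepsilon+\varepsilon P+\Lambda^{-1}\Lambda\big[(\ell+\varepsilon v)^{-2}-T_\varepsilon-\varepsilon P\big].$$

By property 1, the last term is $O(\varepsilon^2)$ in $V$. Only the coefficients of degree at most $d_0$ are perturbed, and only by $O(\varepsilon)$. So for small $\varepsilon$, all coefficients of the polynomial $w$ are positive.

Define $\xi$ by $\xi''=w$ and $\xi(0)=\xi'(0)=0$. Then

$$\Lambda w=\Lambda\big[(\ell+\varepsilon v)^{-2}\big],\qquad g=\ell+\varepsilon u+O(\varepsilon^2)\quad\text{in }C^2[0,1].\tag{7.1}$$

Let $\phi=g$ on the bands, and $\phi=\ell+\varepsilon v$ on the rest of $[s,q]$. By (7.1), $\phi$ is continuous. For small $\varepsilon$, property 2 and (7.1) give the following:

- $g''<0$ on the bands, and $\phi<g$ at the isolated points of $S$;
- the slope of $\phi$ drops strictly at each point of $\partial S\cap(s,q)$;
- the slopes of $\phi$ on $[s,q]$, and of $g$ on $[0,1]$, lie in $(-3/2,-1/2)$.

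Put $f=(\ell+\varepsilon v)^{-2}-w$. Let $G=0$ on $S$ and $G=H_f$ on each gap. Since $\Lambda f=0$, we have $G\in C^2[s,q]$ and $G''=\phi^{-2}-w$. On the closure of each gap, $f/\varepsilon\to y-P$ in $C^1$. By property 3, $G>0$ on the gaps when $\varepsilon$ is small. Fix such an $\varepsilon$.

Extend $\phi$ to $[0,s]$ as the constant $\phi(s)$. Extend $G$ by solving $G''=\phi^{-2}-w$ with $G(s)=G'(s)=0$. Since $w$ is strictly increasing and $w(s)\le\phi(s)^{-2}$, we have $G''>0$ on $[0,s)$. So $G>0$ there, and $G'(0)\le0$. Define $h$ by $h^2=-G'(0)$. If $s=0$, then $h=0$.

**Step 3: proof of (a).** Suppose $q<1$, and put $\beta=\phi(q)/(1-q)$. Since $\ell(q)/(1-q)\ge2$, we may assume that $\varepsilon$ was chosen so that $\beta>3/2$.

Extend $\phi$ by $\beta(1-t)$ on $[q,1]$. The slope drops strictly at $q$, and $\phi<g$ on $(q,1)$. Thus $\phi=\beta\hat\mu$ for a probability measure $\mu$ whose support is exactly $S$. The solution of $G''=\phi^{-2}-w$ with $G(q)=G'(q)=0$ is positive on $(q,1)$. By (F2), $\mu=\mu_\beta$.

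**Step 4: proof of (b).** Suppose $q=1$. Then $(\phi,G)$ is a solution on $[0,1]$, so $\psi=\phi$. Moreover $\{G=0\}=S$.

By Theorem 1, $G_\beta''-G''\to0$ uniformly on $[0,q_\beta]$. We also have $G_\beta(q_\beta)=G_\beta'(q_\beta)=0$ and $q_\beta\to1$. Hence $G_\beta-G\to0$ uniformly on $[0,q_\beta]$. So $\operatorname{supp}\mu_\beta$ eventually lies in any given neighbourhood of $S$.

Conversely, extend $\psi$ and $\phi_\beta$ as constants to the left of $0$. The function $\psi$ is not affine near any point of $S\setminus\{1\}$, and $\phi_\beta\to\psi$ locally uniformly below $1$. Together with $q_\beta\to1$, this shows that every neighbourhood of every point of $S$ eventually meets $\operatorname{supp}\mu_\beta$. This proves Hausdorff convergence.

Near an isolated point of $S$ we have $G''>0$, and hence $G_\beta''>0$ on the part of a fixed neighbourhood lying in $[0,q_\beta]$. That neighbourhood therefore contains exactly one point of the support.

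On a neighbourhood of a band we have $g''<0$. By Lemma 5, the zeros of $G_\beta$ in its intersection with $[0,q_\beta]$ form an interval. This interval has positive length, by Hausdorff convergence. On it $\phi_\beta=g$ is strictly concave, so the whole interval lies in the support. This proves (b). ∎

## References

Theorem numbers for [JT1] and [JT2] refer to the arXiv versions.

[AL] P. M. Aronow and P. Lopatto, *Replica symmetry breaking at arbitrary depth*, arXiv:2609.05317.

[AZe] A. Auffinger and Q. Zeng, *Existence of two-step replica symmetry breaking for the spherical mixed p-spin glass at zero temperature*, arXiv:1802.02991.

[AZh] A. Auffinger and Y. Zhou, *The spherical p+s spin glass at zero temperature*, arXiv:2209.03866.

[BSZ] G. Ben Arous, E. Subag and O. Zeitouni, *Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime*, arXiv:1804.10573.

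[Ch] W.-K. Chen, *The Aizenman–Sims–Starr scheme and Parisi formula for mixed p-spin spherical models*, Electron. J. Probab. 18 (2013).

[Ci] Z. Ciesielski, *Properties of the orthonormal Franklin system*, Studia Math. 23 (1963).

[CS] A. Crisanti and H.-J. Sommers, *The spherical p-spin interaction spin glass model: the statics*, Z. Phys. B 87 (1992).

[CSe] W.-K. Chen and A. Sen, *Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed p-spin models*, Comm. Math. Phys. 350 (2017); arXiv:1512.08492.

[D] L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. 15 (1986).

[DM1] L. van den Dries and C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994).

[DM2] L. van den Dries and C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

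[JT1] A. Jagannath and I. Tobasco, *Low temperature asymptotics of spherical mean field spin glasses*, Comm. Math. Phys. 352 (2017); arXiv:1602.00657.

[JT2] A. Jagannath and I. Tobasco, *Bounds on the complexity of replica symmetry breaking for spherical spin glasses*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1607.02134.

[Se] M. Sellke, *On marginal stability in low temperature spherical spin glasses*, arXiv:2409.15728.

[Su] E. Subag, *Free energy landscapes in spherical spin glasses*, Duke Math. J. 173 (2024).

[T1] M. Talagrand, *Free energy of the spherical mean field model*, Probab. Theory Related Fields 134 (2006).

[T2] M. Talagrand, *Multiple levels of symmetry breaking*, Probab. Theory Related Fields 117 (2000).

[Z] Y. Zhou, *The spherical mixed p-spin glass at zero temperature*, arXiv:2303.04943.
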